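\documentclass[11pt, leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mfR}{\mathfrak{R}}
\newcommand{\mfW}{\mathfrak{W}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Sharp Asymptotic Growth of Two-Dimensional Plasmas\\ Without Symmetry}
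\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider classical solutions of the repulsive Vlasov-Poisson system in the plane with compactly supported initial data, assuming neither symmetry nor smallness. We prove that the maximal momentum on the support grows exactly like $\sqrt{\ln t}$ and the maximal position exactly like $t\sqrt{\ln t}$. Ben-Artzi, Morisse, and Pankavich obtained these rates for radial data with angular momentum bounded away from zero. We also determine the leading term of the potential on the support, show that the field tends to zero uniformly, and find the sharp decay of its $L^p$ norm for $2<p\le3$ in a time-integrated sense. The proof is a De Giorgi iteration in momentum, in which the potential energy stored at short distances is recorded as the variance of a Gaussian.
\end{abstract}

\tableofcontents

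\section{Introduction}

A collisionless plasma in the plane, made of one species of charge, is described by the Vlasov-Poisson system
\begin{equation}
\tag{VP}\label{VP}
\left\{\begin{aligned}
&\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\\
&\rho(t,x)=\int_{\R^2}f(t,x,v)\,dv,\\
&E=K*\rho,\qquad K(z)=\frac{z}{|z|^2}.
\end{aligned}\right.
\end{equation}
The field derives from the potential $\mcU=-\ln|\cdot|*\rho$, and the mass $M=\int\rho\,dx$ is conserved. Every nonnegative $f_0\in C^1_c(\R^4)$ launches a global classical solution whose support is bounded on bounded time intervals \cite{UO,Wollman}. Our subject is the rate at which this support grows.

We label particles by their initial state $a\in\Omega:=\supp f_0$, and put $d\mu_a=f_0(a)\,da$. The characteristics satisfy
\[
\dot X_a=V_a,\qquad \dot V_a=\int K(X_a-X_b)\,d\mu_b,
\]
and the maximal position and momentum are
\[
\mfR(t)=\max_{a\in\Omega}|X_a(t)|,\qquad \mfW(t)=\max_{a\in\Omega}|V_a(t)|.
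\]
We write $A\lesssim B$ if $A(t)\le CB(t)$ for all large $t$, and $A\sim B$ if both $A\lesssim B$ and $B\lesssim A$.

Ben-Artzi, Morisse, and Pankavich \cite[Theorem 1]{BMP} proved that $\mfW\sim\sqrt{\ln t}$ and $\mfR\sim t\sqrt{\ln t}$ when $f_0$ is radially symmetric and $|x\wedge v|$ is bounded below on its support. (They use the radial momentum, whose modulus differs from $|V_a|$ by $O(t^{-1})$ for such data.) Their proof relies on the fact that the field, and eventually every particle, points away from the origin. For general data, the corresponding lower bounds follow from the Lyapunov functional of Dolbeault and Rein \cite{DR}. The upper bounds that we know from the literature are powers of $t$, and the usual interpolation argument, recalled in Lemma \ref{Lenergy}, gives $\mfW\lesssim t\sqrt{\ln t}$. In three dimensions, Wang \cite{Wang} recently showed that $\mfW$ is bounded for general data. That proof uses the algebraic decay of the energy in expanding coordinates, which is unavailable in the plane.

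Our main result is that the rates of \cite{BMP} hold for every solution.

\begin{theorem}\label{T1}
Let $f_0\in C^1_c(\R^4)$ be nonnegative and nontrivial. Then the solution of \eqref{VP} satisfies
\[
\begin{gathered}
\mfW(t)\sim\sqrt{\ln t},\qquad \mfR(t)\sim t\sqrt{\ln t},\\
\sup_{x\in\supp\rho(t)}\big|\,\mcU(t,x)+M\ln t\,\big|\lesssim\sqrt{\ln t}.
\end{gathered}
\]
\end{theorem}

\begin{theorem}\label{T2}
Under the same assumptions, we have for $p\in(2,\infty]$
\[
\|E(t)\|_p\gtrsim\big(t\sqrt{\ln t}\big)^{-1+\frac2p},\qquad \|\rho(t)\|_\infty\gtrsim(t^2\ln t)^{-1}.
\]
For $p\in(2,3]$ the first bound is sharp after integration in time:
\[
\int_0^t\|E(s)\|_p^{\frac p{p-2}}\,ds\sim\sqrt{\ln t}.
\]
Moreover, $\|E(t)\|_\infty+\|\rho(t)\|_2\lesssim(\ln t)^{-\gamma_0}$ for an absolute constant $\gamma_0>0$.
\end{theorem}

Some conclusions of \cite{BMP} are not extended here. We do not prove the pointwise-in-time bounds $\|E\|_p\lesssim t^{-1+2/p}$ and $\|\rho\|_\infty\lesssim t^{-1}$ without symmetry, and we do not treat the relativistic system. The bound $|X_a(t)|\gtrsim t$ for every particle is false in our generality: for radial data with $f_0(0,0)>0$, the particle $a=(0,0)$ never moves.

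The difficulty in Theorem \ref{T1} is that a particle might be accelerated by a long sequence of small clusters that travel with it. On a time interval of length $T$ there are about $L=\ln T$ relevant dyadic length scales, and we can afford to sum over them only once. We measure the interactions of a group of particles by testing against convex functions of $(t,x)$. This comes from Serre's compensated integrability and his positive stress tensor for repulsive forces \cite{Serre1,Serre2}. A supremum over convex test functions, like the one below, is used in \cite{Wang}. Such estimates degenerate for collinear clusters. In that case, however, the exchange of kinetic and potential energy is almost a time derivative, and we cancel it by letting the momentum cutoff solve a heat equation whose ``time'' is a short-range potential. The axis of a cluster is read from the Hessian of an almost extremal convex function. This leads to an iteration of De Giorgi type, which we apply first to $v-x/t$ and then to $v$.

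Section \ref{energy} contains the energy estimates. Section \ref{interactions} estimates particle interactions in a normalized system, and Section \ref{fast} carries out the iteration. We return to \eqref{VP} in Section \ref{chars} and prove the theorems in Section \ref{proofs}. Constants $C$ may depend on $f_0$, except in Sections \ref{interactions} and \ref{fast}, where they are absolute.

\section{Energy Estimates}\label{energy}

A translation of time does not affect the theorems, so we prescribe $f_0$ at $t=e$. Put
\[
\tau=\ln t\ge1,\qquad Y_a=X_a/t,\qquad W_a=V_a-Y_a,\qquad Y_{ab}=Y_a-Y_b,
\]
and denote $d/d\tau$ by a prime. Then $Y_a'=W_a$ and $W_a'=-W_a+\int K(Y_{ab})\,d\mu_b$. Since $K$ is odd, any quantity $\Gamma=\int\varphi(Y_a)\,d\mu_a$ satisfies
\begin{equation}\label{virial}
\Gamma''+\Gamma'=\int D^2\varphi(Y_a)[W_a,W_a]\,d\mu_a+\frac12\iint K(Y_{ab})\cdot\big(\nabla\varphi(Y_a)-\nabla\varphi(Y_b)\big)\,d\mu_ad\mu_b.
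\end{equation}
We often omit the measure $\mu$ from integrals over labels. Define
\[
\mcK=\frac12\int|W_a|^2,\quad \mcP=-\frac12\iint\ln|Y_{ab}|,\quad \mcI=\frac12\int|Y_a|^2,\quad \mcT=\iiint\frac1{\diam\{Y_a,Y_b,Y_c\}}.
\]

\subsection{Energy and Virial Bounds}

The first part of the next lemma is a form of the estimates of \cite{DR}. The second is an interaction Morawetz inequality in the sense of \cite{CKSTT}; see \cite{GV} and \cite{Moini} for Hartree and kinetic versions.

\begin{lemma}\label{Lenergy}
Let $1\le\tau_1\le\tau_2$.
\begin{enumerate}
\item We have $\mcI=\frac12M^2\tau+O(\ln(1+\tau))$, $\ \mcK\le C$, and $\int_{\tau_1}^{\tau_2}\mcK\,d\tau\le C+C\ln(\tau_2/\tau_1)$.
\item We have $\int_{\tau_1}^{\tau_2}\mcT\,d\tau\le C+C\int_{\tau_1}^{\tau_2}\sqrt{\mcK}\,d\tau$.
\item We have $\mfW(t)\le Ct\sqrt{\ln t}$, and for every $R\ge2$
\begin{equation}\label{Einterp}
\|\rho\|_\infty\le C\mfW^2,\qquad\|\rho\|_2^2\le C\mcK,\qquad \|E\|_\infty\le C\Big(\frac{1+\mfW^2}R+\sqrt{\mcK\ln R}\Big).
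\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The equations of motion give $(\mcK+\mcP)'=-2\mcK$, and \eqref{virial} gives $\mcI''+\mcI'=2\mcK+M^2/2$. Hence
\[
\mcI'+\mcI=\tfrac12M^2\tau-(\mcK+\mcP)+\text{const}.
\]
By Jensen's inequality, $\mcP\ge-\frac14M^2\ln\mcI-C$. It follows in turn that $\mcI\le C\tau$, that $\mcK+\mcP=O(\ln(1+\tau))$, and that $\mcI$ has the stated expansion. Expanding $\int|W_a-Y_a/(2\tau)|^2\ge0$ gives $2\mcK\ge(\mcI/\tau)'+\mcI/(2\tau^2)$. After integration we obtain
\[
-\tfrac14M^2\ln\tau-C\le\mcP\le\mcK+\mcP\le-\tfrac14M^2\ln\tau+C,
\]
which implies both bounds on $\mcK$.

Next let $\alpha(z)=\sqrt{\eps^2+|z|^2}$ and $\Gamma=\iint\alpha(Y_{ab})$. Then $|\Gamma'|\le C\sqrt\mcK$, and by convexity
\[
\Gamma''+\Gamma'\ge\iiint K(Y_{ab})\cdot\big(\nabla\alpha(Y_{ac})-\nabla\alpha(Y_{bc})\big),
\]
with a nonnegative integrand. As $\eps\to0$, the integrand tends to $(1-\cos\vartheta)(|Y_{ac}|+|Y_{bc}|)/|Y_{ab}|^2$, where $\vartheta$ is the angle of the triangle at $Y_c$. When $|Y_{ab}|$ is the longest side, $\vartheta\ge\pi/3$ and this limit is at least $1/(2|Y_{ab}|)$. Fatou's lemma and symmetry yield the second part.

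The bounds on $\rho$ follow from $f\le\|f_0\|_\infty$, which gives $\rho^2\le C\int|v-x/t|^2f\,dv$. For the field, split $K*\rho$ at distances $1/R$ and $R$, and use the Cauchy-Schwarz inequality on the middle part. With $R=2+\mfW^2$ we get $\|E\|_\infty\le C\sqrt{\ln(2+\mfW)}$, and integration along characteristics gives the bound on $\mfW$.
\end{proof}

\subsection{Decay of the Relative Kinetic Energy}

We need $\mcK$ to be small at every large time, and not only on average. We first exclude concentration of mass.

\begin{lemma}\label{Lmorrey}
There is an absolute $\gamma\in(0,1/8]$ such that, for all $y\in\R^2$ and $R\ge\tau^{1/4}$,
\[
\mu\{a:|Y_a(\tau)-y|\le R\}\le C(R^2/\tau)^\gamma.
\]
\end{lemma}

\begin{proof}
Let $\varphi(z)=(1+|z|^2)^{-1}$ and $k(z,z')=K(z-z')\cdot(\nabla\varphi(z)-\nabla\varphi(z'))$. Then $|k|\le C/(1+|z|+|z'|)$, and $k\to-2$ as $z,z'\to0$. We claim that if $\gamma$ is small, every nonatomic measure $\nu\ge0$ with
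\begin{equation}\label{almostpoint}
\int\varphi\,d\nu\ge1-\gamma,\qquad \int\varphi(z/\lambda)\,d\nu\le(1+\gamma)\lambda^{2\gamma}\quad\text{for all }\lambda\ge1
\end{equation}
satisfies $\iint k\,d\nu d\nu\le-1$. Indeed, $\nu\{|z|\le\lambda\}\le4\lambda^{1/4}$ for $\lambda\geq1$, so the tails of $\int\varphi\,d\nu$ and $\iint k\,d\nu d\nu$ are uniformly small. Along any sequence with $\gamma\to0$ we have $\int(\varphi(z/2)-\varphi(z))\,d\nu\to0$ and $\int\varphi\,d\nu\to1$. Thus $\nu$ converges vaguely to the unit mass at the origin, and $\iint k\,d\nu d\nu\to-2$. This proves the claim, and we fix such a $\gamma$.

Put $\Gamma(\tau,y,R)=\int\varphi((Y_a-y)/R)$. By Lemma \ref{Lenergy}, $|\Gamma'|\le C_0/R$ for some $C_0\ge M+1$. We show that
\[
\Gamma+\Gamma'<\mcB(\tau,R):=C_0\Big(\frac{R^2}\tau\Big)^\gamma+\frac{C_0}{\gamma R}+\frac4{R^2}\int_1^\tau\mcK .
\]
This is clear if $R\le1$ or $R\ge\sqrt\tau$, and in particular at $\tau=1$. For the remaining $R$ it holds when $|y|$ is large, locally uniformly in $\tau$. If it ever fails, there is therefore a first time $\tau$ at which equality holds for some $y$ and some $R\le\sqrt\tau$.

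We have $|\Gamma'|\le\gamma\mcB$ for all radii, and $\mcB(\tau,\lambda R)\le\lambda^{2\gamma}\mcB(\tau,R)$ for $\lambda\geq1$. So at the point of equality, the image of $\mu/\mcB$ under $a\mapsto(Y_a-y)/R$ satisfies \eqref{almostpoint}. Using \eqref{virial}, $D^2\varphi\le2\,\mathrm{Id}$, and $\mcB\ge R^2/\tau$, we find there
\[
(\Gamma+\Gamma'-\mcB)'\le-\frac{\mcB^2}{2R^2}+\frac{\gamma\mcB}\tau<0.
\]
This contradicts the choice of $\tau$. Finally, $\mcB\le C(R^2/\tau)^\gamma$ for $R\ge\tau^{1/4}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{Lcool}
Let $\mcP_r=\frac14\iint\ln(1+r^2|Y_{ab}|^{-2})$. For large $\tau$ and $r=\tau^{1/4}$,
\[
\mcK(\tau)+\mcP_r(\tau)\le C\tau^{-\gamma/8}.
\]
\end{lemma}

\begin{proof}
Fix $\tau$ and $r$, and work on $[\tau-\Theta,\tau]$ with $\Theta=\tau^{(1+\gamma)/2}$. By Lemma \ref{Lmorrey} and a dyadic decomposition, the smoothed field $F_a=\int Y_{ab}(r^2+|Y_{ab}|^2)^{-1}d\mu_b$ is bounded by $C\tau^{-\gamma/2}/r$. Hence
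\[
(\mcK+\mcP_r)'=-2\mcK+\int W_a\cdot F_a\le\frac14\int|F_a|^2\le C\tau^{-\gamma-1/2},
\]
and $\mcK+\mcP_r$ increases by at most $C\tau^{-\gamma/2}$ on this interval. By Lemma \ref{Lenergy}, the interval contains a time at which $\mcK+\mcT\le C\Theta^{-1/2}$. The Cauchy-Schwarz inequality gives $(\mu\otimes\mu)\{|Y_{ab}|\le R\}\le(2MR\mcT)^{1/2}$ for all $R>0$. At that time, therefore, $\mcP_r\le C\sqrt{r\mcT}\le C\tau^{-\gamma/8}$.
\end{proof}

\section{Estimates of the Particle Interactions}\label{interactions}

In this section and the next we study a normalized system, which will arise from \eqref{VP} by two different changes of variables. We keep the letters $X_a,V_a,\mu,M,\rho$ for its positions, momenta, label measure, mass, and density. On a compact interval $J$ with left endpoint $t_0$ and length at most one, we assume
\begin{equation}\tag{H}\label{H}
\left\{\begin{gathered}
\dot X_a=V_a,\qquad\dot V_a=\kappa(t)\int K(X_a-X_b)\,d\mu_b,\qquad \tfrac1{100}\le\kappa\le1,\qquad|\dot\kappa|\le20,\\
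|V_a|\le1,\qquad|V_a(t_0)|\le\tfrac1{10},\qquad|X_a|\le T,\qquad\rho\le T^5,\qquad LM\le\theta,
\end{gathered}\right.
\end{equation}
where $L=\ln T$ and $T\ge1/\theta$. We fix $\eta\in(0,1]$ and put $\eps_0=10^{-4}\eta$. The number $\theta>0$ is taken sufficiently small in terms of $\eta$.

For a pair of labels we write
\[
z=z_{ab}=X_a-X_b,\qquad\omega=z/|z|,\qquad v=v_{ab}=V_a-V_b,
\]
and we put $\bv_a=(1,V_a)\in\R^3$. The symbols $\nabla$ and $\Delta$ act in $x$, and $D^2$ acts in $(t,x)$. We write $\partial_\xi\psi=\xi\cdot\nabla_{t,x}\psi$ and $\partial_\xi^2\psi=D^2\psi[\xi,\xi]$, identifying $\omega$ with $(0,\omega)$. Sums over $r$ run over the scales $r=2^j\delta\le8T$, $j\ge0$, where $\delta=T^{-20}$. There are at most $CL$ of them. Smaller distances are harmless, because
\begin{equation}\label{near}
\int_{|z_{ab}|\le\delta}\frac{d\mu_b}{|z_{ab}|}\le2\pi T^{-15}.
\end{equation}

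\subsection{Convex Test Functions}

Let $\mcC$ be the set of convex functions $\psi\in C^2(J\times\R^2)$ with bounded second derivatives and $|\nabla_{t,x}\psi|\le1$. For an interval $I\subset J$ and a measurable time-dependent set of labels $S=S(t)$, define
\begin{align*}
\mcD(\psi;S,I)&=\int_I\Big(\int_S\partial^2_{\bv_a}\psi(t,X_a)\,d\mu_a+\iint_{S\times S}\int_0^1\partial_\omega^2\psi(t,X_b+sz)\,ds\,d\mu_ad\mu_b\Big)dt,\\
\mcN(S,I)&=\sup_{t\in I}\mu(S(t))+\sup_{\psi\in\mcC}\mcD(\psi;S,I).
\end{align*}
The quantity $\mcN$ is increasing in $S$ and subadditive in $I$. For $S=\Omega$, symmetrization gives
\begin{equation}\label{convexid}
\frac d{dt}\int\partial_{\bv_a}\psi(t,X_a)=\int\partial^2_{\bv_a}\psi(t,X_a)+\frac\kappa2\iint\int_0^1\partial^2_\omega\psi(t,X_b+sz)\,ds,
\end{equation}
and so $\mcN(\Omega,J)\le CM$.

Let $j_r(x)=(2\pi r^2)^{-1}e^{-|x|/r}$. For $\psi\in\mcC$, the spatial convolution $\psi_r=j_r*\psi$ again belongs to $\mcC$. We have $|\nabla j_r|=j_r/r$ and, by convexity, $|\nabla\partial_\xi\psi|^2\le\partial_\xi^2\psi\,\Delta\psi$. Therefore
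\begin{equation}\label{moll}
\begin{gathered}
\Delta\psi_r\le1/r,\qquad D^2\psi_r(t,x)\le e\,D^2\psi_r(t,y)\quad\text{if }|x-y|\le r,\\
|\nabla\partial_\xi\psi_r|+r|\nabla^2\partial_\xi\psi_r|\le2\,j_r*|\nabla\partial_\xi\psi|\le2\big(\partial^2_\xi\psi_r\,\Delta\psi_r\big)^{1/2}.
\end{gathered}
\end{equation}
From now on we suppress the argument $t$.

\begin{lemma}\label{Lmoll}
For $\psi\in\mcC$ and $r>0$, put
\begin{align*}
n_r(a)&=|\partial_{\bv_a}(\psi-\psi_r)(X_a)|+4\big(r\,\partial^2_{\bv_a}\psi_r(X_a)\big)^{1/2},\\
\tilde n_r(a,b)&=\one_{|z|\le r}\Big|\int_0^1\partial_\omega\psi(X_b+sz)\,ds-\partial_\omega\psi_r(X_a)\Big|.
\end{align*}
If $|z_{ab}|\le r$, then
\begin{equation}\label{increment}
\big|\partial_{\bv_a}\psi(X_a)-\partial_{\bv_b}\psi(X_b)-\nabla\psi_r(X_a)\cdot v_{ab}\big|\le n_r(a)+n_r(b).
\end{equation}
Moreover, $\int_I\int_Sn_r^2+\int_I\iint_{S\times S}\tilde n_r^2\le Cr\,\mcN(S,I)$.
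\end{lemma}

\begin{proof}
By \eqref{moll}, $|\partial_\xi\psi_r(x)-\partial_\xi\psi_r(y)|\le4(r\partial^2_\xi\psi_r(y))^{1/2}$ when $|x-y|\le r$. With $\xi=\bv_b$, $x=X_a$, and $y=X_b$, this gives \eqref{increment}. Next, $\partial_sj_s=-\nabla\cdot(xj_s/s)$ and $|x|j_s/s\le Cj_{2s}$. Hence \eqref{moll} implies
\[
|\partial_\xi(\psi-\psi_r)|^2\le C\Big(\int_0^r\big(s^{-1}\partial_\xi^2\psi_{2s}\big)^{1/2}ds\Big)^2\le C\sqrt r\int_0^r\partial^2_\xi\psi_{2s}\,\frac{ds}{\sqrt s}.
\]
Apply these two inequalities at $X_a$ with $\xi=\bv_a$, and along the segments with $\xi=\omega$. The last assertion follows because $\mcD(\psi_s;S,I)\le\mcN(S,I)$ for every $s>0$.
\end{proof}

Given a second set $S^*=S^*(t)$, define
\[
\mu_r(a)=\mu\{b\in S^*:|z_{ab}|\le r\},\qquad Q_r(a)=\mu_r(a)^2+\int_{S^*}\one_{|z_{ab}|\le r}|v_{ab}|^2\,d\mu_b.
\]
The next lemma produces a convex function whose spatial Hessian is large where these quantities are large. As in \cite{Serre1}, we use the following consequence of the theorems of Brenier and McCann (\cite{Brenier,McCann1} and \cite[Theorem 4.4]{McCann2}). For each probability density $F$ on $\R^3$ there is a convex $1$-Lipschitz function $\psi$ on $\R^3$ whose Alexandrov Hessian satisfies $\det D^2\psi=\frac{4\pi}3F$ almost everywhere on $\{F>0\}$. It is a potential for the transport of $F$ to the uniform measure on the unit ball.

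\begin{lemma}\label{Laxis}
For each $r>0$ there is $\phi\in\mcC$ with $\Delta\phi>0$ and
\[
\int_I\int_S\frac{Q_r(a)}{r^2\Delta\phi_r(X_a)}\,d\mu_adt\le C\mcN(S,I)\,\mcN(S^*,I).
\]
\end{lemma}

\begin{proof}
Call the factors on the right $\mcN$ and $\mcN^*$. We may assume that both are positive. On $I\times\R^2$ define the nonnegative symmetric matrices
\[
\bA_S=\int_Sj_{2r}(x-X_a)\,\bv_a\otimes\bv_a+\iint_{S\times S}\int_0^1j_{2r}(x-X_b-sz)\,ds\;(0,\omega)\otimes(0,\omega)
\]
and $\bA=\bA_S/\mcN+\bA_{S^*}/\mcN^*$. Since $\int\bA_S:D^2\psi\,dxdt=\mcD(\psi_{2r};S,I)$, we have $\int\bA:D^2\psi\le2$ for all $\psi\in\mcC$.

Let $q=\sum_{i=1}^2(\bA_{00}\bA_{ii}-\bA_{0i}^2)$. The kinetic part of $\bA$ contributes $\frac12\iint|v_{ab}|^2d\sigma_ad\sigma_b$ to $q$, where $d\sigma_a=j_{2r}(x-X_a)(\one_S/\mcN+\one_{S^*}/\mcN^*)\,d\mu_a$. The part carried by the segments contributes its trace times $\bA_{00}$. Keep only $a\in S$ and those particles and segments of $S^*$ that lie within distance $r$ of $X_a$. As $j_{2r}^2=j_r/(32\pi r^2)$, this gives
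\[
r^{-2}\int_Sj_r(x-X_a)Q_r(a)\,d\mu_a\le C\mcN\mcN^*q(t,x).
\]
By Jensen's inequality, $1/\Delta\phi_r\le j_r*(1/\Delta\phi)$. It is thus enough to prove that
\[
Z_0:=\inf\Big\{\int_{I\times\R^2}\frac q{\Delta\phi}:\ \phi\in\mcC,\ \Delta\phi>0\Big\}\le C.
\]
The choice $\phi=\sqrt{1+|x|^2}$ shows that $Z_0<\infty$, and we may assume $Z_0>0$.

For $p>0$ we have $\det(\bA+p\,\mathrm{diag}(0,1,1))\ge pq$. If $H$ is positive definite, the arithmetic-geometric mean inequality therefore gives $27pq\det H\le(\bA:H+p(H_{11}+H_{22}))^3$. Taking $p=(\bA:H)/(H_{11}+H_{22})$, we obtain
\begin{equation}\label{AMGM}
q\det H\le(\bA:H)^2(H_{11}+H_{22}).
\end{equation}

Choose $\phi$ such that $F=q/\Delta\phi$ has integral $Z\le2Z_0$, and let $\psi$ be the transport potential of $F/Z$. Its space-time mollifications $\psi^k$ belong to $\mcC$, and $D^2\psi^k\to D^2\psi$ almost everywhere. By Fatou's lemma, $\int\bA:D^2\psi\le2$. So the integral of $F$ over the set $\{\bA:D^2\psi>20F/Z\}$ is at most $Z/10$. Almost everywhere on the rest of $\{F>0\}$, \eqref{AMGM} yields $\Delta\psi\ge Z\Delta\phi/400$. Testing the infimum with $(\phi+\psi^k)/2$ and using dominated convergence, we find
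\[
\frac Z2\le Z_0\le\int\frac{2q}{\Delta\phi+\Delta\psi}\le\frac Z5+800.
\]
Hence $Z\le C$.
\end{proof}

\subsection{Momentum Levels}

We now correct the first component of the momentum so as to absorb the force exerted by much slower particles. Let $\alpha(z)=\sum_r\sqrt{r^2+|z|^2}$. This function is convex, $|\nabla\alpha|\le CL$, and $\nabla^2\alpha\ge(C|z|)^{-1}\mathrm{Id}$ for $\delta\le|z|\le2T$. For $\xi=(\xi_0,\xi')\in\R\times\R^2$,
\begin{align*}
\partial_\xi^2(\alpha*\rho)(x)={}&\int\nabla^2\alpha(x-X_b)[\xi'-\xi_0V_b,\xi'-\xi_0V_b]\,d\mu_b\\
&+\frac{\kappa\xi_0^2}2\iint K(z_{bc})\cdot\big(\nabla\alpha(X_b-x)-\nabla\alpha(X_c-x)\big)\,d\mu_bd\mu_c.
\end{align*}
Both terms are nonnegative, so $\alpha*\rho$ is convex in $(t,x)$. Its space-time gradient is bounded by $CLM\le C\theta$. With a large absolute constant $C_1$, put
\[
\psi^0=C_1\eps_0^{-2}\,\alpha*\rho,\qquad \ell_a=V_{a,1}-\partial_{\bv_a}\psi^0(X_a),\qquad S_\lambda(t)=\{a:\ell_a(t)\ge\lambda\}.
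\]
For small $\theta$ we have $|\nabla_{t,x}\psi^0|\le\eps_0/10$, so that $\psi^0\in\mcC$ and $|\ell_a-V_{a,1}|\le\eps_0/5$. If $a\in S_\lambda$ and $b\notin S_{\lambda-\eps_0}$, then $|v_{ab}|\ge\eps_0/2$. Together with \eqref{near}, this shows that $C_1$ can be chosen so that
\begin{equation}\label{absorb}
2\int_{\Omega\setminus S_{\lambda-\eps_0}}\frac{d\mu_b}{|z_{ab}|}\le\partial^2_{\bv_a}\psi^0(X_a)+T^{-10}\qquad\text{for }a\in S_\lambda.
\end{equation}

Finally, put $\tilde Q_r(a)=\int_{S^*}\one_{|z_{ab}|\le r}|\ell_a-\ell_b|^2d\mu_b$ and
\begin{equation}\label{Lambda}
\Lambda(S,S^*,I)=\inf\sum_r\int_I\int_S\Big(\frac{Q_r(a)}{r^2\Delta\phi^r(X_a)}+\frac{\tilde Q_r(a)}r\Big)\,d\mu_adt.
\end{equation}
The infimum is over all families $(\phi^r)$ in which each $\phi^r$ is the convolution of $j_r$ with some element of $\mcC$ that has positive Laplacian. Note that $\Lambda$ is increasing in $S$ and $S^*$. We have
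\begin{equation}\label{Lambdabounds}
\sum_r\int_I\int_S\frac{Q_r+\tilde Q_r}r\le\Lambda(S,S^*,I)\le CL\,\mcN(S,I)\,\mcN(S^*,I).
\end{equation}
The first inequality follows from $\Delta\phi^r\le1/r$. The second follows from Lemma \ref{Laxis} and from Lemma \ref{Lmoll} applied to $\psi^0$, which gives $|\ell_a-\ell_b|\le2|v_{ab}|+n_r(a)+n_r(b)$ for $|z_{ab}|\le r$.

\section{Estimates of the Fast Particles}\label{fast}

Let $0<\eps\le\eps_0$, and let $I\subset J$ be a compact interval with left endpoint $t_I$. We write $A\preceq B$ if $A\le\eps^{-C}B$ with $C$ absolute, and $\|\cdot\|$ for the norm of $L^1(I\times\Omega,dt\,d\mu)$. For $S\subset S^*$, a \emph{cutoff for $(S,S^*)$} is a continuous function $\chi_a(t)$, with continuous time derivative, such that $\one_S\le\chi\le\one_{S^*}$ and
\[
\dot\chi_a=\int\mcF_{ab}\,d\mu_b+R^\chi_a,\qquad \mcF_{ab}=-\mcF_{ba},\qquad|\mcF_{ab}|\preceq\frac{\one_{S^*}(a)\one_{S^*}(b)}{|z_{ab}|}.
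\]
For example, $\chi=1$ is a cutoff for $(S,\Omega)$ with $R^\chi=0$. The only other cutoff we use is constructed from this one in the next lemma.

\subsection{Corrected Momentum Cutoffs}

\begin{lemma}\label{Lweight}
There is an absolute $c_0>0$ with the following property. Let $\lambda\ge0$ and $S=S_\lambda\subset S^*$, and suppose that $\mu(S)\le m$ on $I$, where $0<m\le c_0\eps^2L^{-2}$. Let $\chi$ be a cutoff for $(S,S^*)$. Put $\mcN=\mcN(S,I)$, $\Lambda=\Lambda(S,S^*,I)$, and
\[
\mcE=\sqrt{L\mcN\Lambda}+L\Lambda+Lm\big(m+\|R^\chi\|\big)+T^{-10}.
\]
\begin{enumerate}
\item If $S^*=\Omega$ and $\chi=1$, there is a cutoff $\tilde\chi$ for $(S_{\lambda+4\eps},S_\lambda)$ with $\|R^{\tilde\chi}\|\preceq\mcN+\mcE$.
\item In general, $\mcN(S_{\lambda+5\eps},I)\preceq\mu(S(t_I))+\Lambda(S,S_{\lambda-\eps_0},I)+\mcE$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\tilde\psi\in\mcC$, and put
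\[
\psi=\psi^0+\tfrac\eps2\tilde\psi\in\mcC,\qquad h_a=V_{a,1}-\partial_{\bv_a}\psi(X_a)-\lambda-2\eps,\qquad p=e_1-\nabla\psi,\qquad p^r=e_1-\nabla\psi_r.
\]
Then $\ell_a-\lambda-3\eps\le h_a\le\ell_a-\lambda-\eps$. Let $n_r$ and $\tilde n_r$ be associated with $\psi$ as in Lemma \ref{Lmoll}.

\medskip\noindent\emph{Step 1: The short-range potential.}
Choose $(\phi^r)$ so that the sum in \eqref{Lambda} is at most $2\Lambda$. (If $\Lambda=0$, any family will do, by \eqref{Lambdabounds}.) Define
\[
H^r=\frac{\nabla^2\phi^r}{\Delta\phi^r},\qquad \sigma_r=|p^r|^2-H^r[p^r,p^r],\qquad y_r(a)=\Big(\frac{\partial^2_{\bv_a}\phi^r(X_a)}{\Delta\phi^r(X_a)}\Big)^{1/2}.
\]
The matrix $H^r$ is nonnegative with trace one. By \eqref{moll},
\begin{equation}\label{sigma}
0\le\sigma_r\le4,\qquad|\nabla\sigma_r|\le\frac Cr,\qquad\Big|\frac d{dt}\sigma_r(X_a)\Big|\le C\,\frac{n_r(a)+y_r(a)}r.
\end{equation}

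Let $\beta$ be smooth and nonincreasing, with $\beta=1$ on $[0,\frac12]$ and $\beta=0$ on $[1,\infty)$. Put $B_r(z)=\int_{r/2}^r\beta(|z|/s)\,ds/s$. Then $0\le B_r\le\one_{|z|\le r}$ and $\nabla B_r=-k_r\omega$, where
\[
k_r=\frac{\beta(|z|/r)-\beta(2|z|/r)}{|z|},\qquad 0\le k_r\le\frac4r\one_{|z|\le r},\qquad\sum_rk_r\le\frac1{|z|}.
\]
The last inequality is an equality for $\delta\le|z|\le2T$. Choose a smooth $\vartheta$ with $\vartheta(s)=s$ on $[0,2m]$, $0\le\vartheta'\le1$, and $\vartheta\le3m$. Define
\[
m_r(t,x)=\int\chi_bB_r(x-X_b)\,d\mu_b,\qquad \Phi=\frac\kappa2\sum_r\vartheta(m_r)\,\sigma_r,\qquad\Phi_a=\Phi(t,X_a).
\]
Thus $0\le\Phi\le CLm\le Cc_0\eps^2/L$.

Write $\langle abc\rangle=\delta+\diam\{X_a,X_b,X_c\}$. We have
\begin{equation}\label{triple}
\sum_{r\ge\min(|z_{ac}|,|z_{bc}|)}\min\Big(1,\frac{|z_{ab}|}r\Big)\le CL\frac{|z_{ab}|}{\langle abc\rangle}.
\end{equation}
Indeed, if $|z_{ab}|\ge\langle abc\rangle/4$ we count the terms, and otherwise every scale in the sum exceeds $\langle abc\rangle/4$. The left side controls $\sum_r|B_r(z_{ac})-B_r(z_{bc})|$, and with \eqref{sigma} we obtain
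\[
|\Phi_a-\Phi_b|\le CL|z_{ab}|\int_{S^*}\frac{d\mu_c}{\langle abc\rangle}.
\]
Also $\iint_{S^*\times S^*}\langle abc\rangle^{-1}d\mu_bd\mu_c\le C\sum_r\mu_r(a)^2/r$. Therefore \eqref{Lambdabounds} gives
\begin{equation}\label{threebody}
\int_I\int_S\iint_{S^*\times S^*}\frac1{\langle abc\rangle}\le C\Lambda,\qquad \int_I\iint_{S\times S}\frac{|\Phi_a-\Phi_b|}{|z_{ab}|}\le CL\Lambda.
\end{equation}

\medskip\noindent\emph{Step 2: The weights.}
Let $g_0$ and $\zeta$ be fixed smooth functions of $h/\eps$ with values in $[0,1]$, chosen as follows. We require $g_0=0$ for $h\le2\eps/5$ and $g_0=1$ for $h\ge3\eps/5$. The function $\zeta$ is supported in $[0,\eps]$ and equals one on $[\eps/5,4\eps/5]$. Put
\[
g(h,\Phi)=(1-\zeta)g_0+\zeta\,e^{\Phi\partial_h^2}g_0.
\]
Then $0\le g\le1$, $g=0$ for $h\le0$, and $g=1$ for $h\ge\eps$. Let $G$ denote either $g$ or its primitive $\int_0^hg\,dh$. In both cases $G$ vanishes for $h\le0$, and its derivatives of orders one to three have modulus $\preceq1$.

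The derivatives of $\zeta$ are supported at distance at least $\eps/5$ from $\supp g_0'$. The Gaussian tail bound therefore gives, for $c_0$ small and $\Phi$ in the range above,
\begin{equation}\label{heat}
|G_\Phi-G_{hh}|\preceq e^{-\eps^2/(100\Phi)}\le T^{-100}.
\end{equation}
We write $G(a)=G(h_a,\Phi_a)$, and similarly for the derivatives. All of these vanish unless $a\in S_{\lambda+\eps}$.

Let $p_a=p(X_a)$ and $\bar p=\int_0^1p(X_b+sz)\cdot\omega\,ds$. By convexity, $p_a\cdot\omega\le\bar p\le p_b\cdot\omega$. Since $\dot h_a=p_a\cdot\dot V_a-\partial^2_{\bv_a}\psi(X_a)$, we have the identity
\begin{equation}\label{balance}
\frac d{dt}G(a)=\int\tilde\mcF_{ab}\,d\mu_b-D_a+O_a+R_a,
\end{equation}
where all terms vanish for $a\notin S$, and for $a\in S$
\begin{align*}
\tilde\mcF_{ab}&=\frac\kappa2\one_S(b)\,K(z)\cdot\big(G_h(a)p_a+G_h(b)p_b\big),\\
D_a&=G_h(a)\,\partial^2_{\bv_a}\psi(X_a)+\frac\kappa2\int_S\frac{G_h(a)(\bar p-p_a\cdot\omega)+G_h(b)(p_b\cdot\omega-\bar p)}{|z|}\,d\mu_b,\\
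O_a&=\kappa\,G_h(a)\,p_a\cdot\int_{\Omega\setminus S}K(z)\,d\mu_b,\\
R_a&=\frac\kappa2\int_S\frac{\bar p\,\big(G_h(a)-G_h(b)\big)}{|z|}\,d\mu_b+G_\Phi(a)\,\dot\Phi_a.
\end{align*}
The flux $\tilde\mcF$ is antisymmetric. In the next two steps we prove that $\|R\|\preceq\mcE$. A term with this bound will be called \emph{negligible}.

\medskip\noindent\emph{Step 3: The first term of $R$.}
For $\xi\in\R^2$ write $|\xi|_r=H^r(X_a)[\xi,\xi]^{1/2}$. We first record that
\begin{equation}\label{CS}
\sum_r\int_I\int_S\frac{\mu_r}r(n_r+y_r)+\sum_r\int_I\iint_{S\times S}\one_{|z|\le r}\frac{|v|}r\big(\tilde n_r+|\omega|_r\big)\le C\sqrt{L\mcN\Lambda}.
\end{equation}
For $n_r$ and $\tilde n_r$, this follows from the Cauchy-Schwarz inequality, Lemma \ref{Lmoll}, and \eqref{Lambdabounds}. For the other two terms, note that $\partial^2_\omega\phi^r(X_a)\le e\int_0^1\partial_\omega^2\phi^r(X_b+sz)\,ds$ when $|z|\le r$. The Cauchy-Schwarz inequality then bounds them by
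\[
C\Big(\sum_r\mcD(\phi^r;S,I)\Big)^{1/2}\Big(\sum_r\int_I\int_S\frac{Q_r}{r^2\Delta\phi^r}\Big)^{1/2}\le C\sqrt{L\mcN\Lambda}.
\]

By \eqref{near}, replacing $1/|z|$ with $\sum_rk_r$ in $R_a$ causes a negligible error. Let $a,b\in S$ with $|z|\le r$, and evaluate $p^r$ and $\sigma_r$ at $X_a$. By \eqref{increment}, $|h_a-h_b-p^r\cdot v|\le n_r(a)+n_r(b)$. Moreover $|\bar p-p^r\cdot\omega|=\tilde n_r$. Taylor's formula thus gives
\begin{equation}\label{taylor}
\big|\bar p\,(G_h(a)-G_h(b))-G_{hh}(a)(p^r\cdot\omega)(p^r\cdot v)\big|\preceq|v|^2+n_r(a)+n_r(b)+|v|\tilde n_r+|\Phi_a-\Phi_b|.
\end{equation}

Now take orthonormal coordinates in which $H^r(X_a)=\mathrm{diag}(\varsigma,1-\varsigma)$ with $\varsigma\le1/2$. In these coordinates $|v_2|\le2|v|_r$, $|\omega_2|\le2|\omega|_r$, and $|\sigma_r-(p^r_1)^2|\le4\varsigma\le4|\omega|_r$. Comparing both products below with $(p_1^r)^2\omega_1v_1$, we find
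\begin{equation}\label{axis}
\big|(p^r\cdot\omega)(p^r\cdot v)-\sigma_r\,\omega\cdot v\big|\le C\big(|v|_r+|v||\omega|_r\big)\le C\big(y_r(a)+y_r(b)+|v||\omega|_r\big).
\end{equation}
The last inequality uses $(0,v)=\bv_a-\bv_b$ and \eqref{moll}.

Multiply \eqref{taylor} and \eqref{axis} by $k_r$, sum over $r$, and integrate. In the terms containing $n_r(b)$ or $y_r(b)$, exchange $a$ and $b$. By \eqref{Lambdabounds}, \eqref{threebody}, and \eqref{CS}, all the errors are negligible. Up to negligible terms, the first term of $R_a$ is therefore
\begin{equation}\label{main1}
\frac\kappa2G_{hh}(a)\sum_r\sigma_r\int_Sk_r\,\omega\cdot v\,d\mu_b.
\end{equation}

\medskip\noindent\emph{Step 4: The cancellation.}
With all functions evaluated at $X_a$,
\[
\dot\Phi_a=\frac{\dot\kappa}\kappa\Phi_a+\frac\kappa2\sum_r\Big(\vartheta(m_r)\frac{d\sigma_r}{dt}+\sigma_r\vartheta'(m_r)\int\dot\chi_bB_r(z)\,d\mu_b-\sigma_r\vartheta'(m_r)\int\chi_bk_r\,\omega\cdot v\,d\mu_b\Big).
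\]
We estimate the four terms on $S$. The first has norm at most $CLm^2$. The second is negligible by \eqref{sigma} and \eqref{CS}, since $\vartheta(m_r)\le\mu_r(a)$. For the third, the antisymmetry of $\mcF$ and \eqref{triple} give
\begin{align*}
\sum_r\Big|\int\dot\chi_bB_r(z_{ab})\,d\mu_b\Big|&\le\frac12\iint|\mcF_{bc}|\sum_r|B_r(z_{ab})-B_r(z_{ac})|\,d\mu_bd\mu_c+CL\int|R^\chi_b|\,d\mu_b\\
&\preceq L\iint_{S^*\times S^*}\frac{d\mu_bd\mu_c}{\langle abc\rangle}+L\int|R_b^\chi|\,d\mu_b,
\end{align*}
which is negligible by \eqref{threebody}. The fourth is bounded by $C/\delta$, so \eqref{heat} allows us to replace the factor $G_\Phi$ in front of it by $G_{hh}$. Adding \eqref{main1}, we see that up to negligible terms
\begin{equation}\label{main2}
R_a=\frac\kappa2G_{hh}(a)\sum_r\sigma_r\Big(\int_Sk_r\,\omega\cdot v\,d\mu_b-\vartheta'(m_r)\int\chi_bk_r\,\omega\cdot v\,d\mu_b\Big).
\end{equation}

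Let $\nu_r(a)=\mu\{b\in S^*\setminus S:|z_{ab}|\le r\}$. We claim that the bracket in \eqref{main2} has modulus at most $C\nu_r/r$. If $m_r\le2m$, then $\vartheta'(m_r)=1$ and the contributions of $b\in S$ cancel. If $m_r>2m$, then $\nu_r\ge m\ge\mu(S)$, and each integral separately obeys the bound. For $a\in S_{\lambda+\eps}$ we have $\nu_r\le\eps^{-2}\tilde Q_r$. So \eqref{main2} is negligible by \eqref{Lambdabounds}, and $\|R\|\preceq\mcE$.

\medskip\noindent\emph{Step 5: Conclusion.}
The bound $\nu_r\le\eps^{-2}\tilde Q_r$, with any $S'\supset S$ in place of $S^*$, together with \eqref{near} and \eqref{Lambdabounds}, also gives
\begin{equation}\label{outer}
\Big\|G_h(a)\int_{S'\setminus S}\frac{d\mu_b}{|z_{ab}|}\Big\|\preceq\Lambda(S,S',I)+T^{-10}.
\end{equation}

For the first assertion, take $G=g$, $\tilde\psi=0$, and $\tilde\chi_a=G(a)$. By \eqref{balance}, this is a cutoff for $(S_{\lambda+4\eps},S_\lambda)$ with $R^{\tilde\chi}=-D+O+R$. Since
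\begin{equation}\label{segment}
\frac{(p_b-p_a)\cdot\omega}{|z|}=\int_0^1\partial_\omega^2\psi(X_b+sz)\,ds,
\end{equation}
we have $\|D\|\preceq\mcN$. Also $\|O\|\preceq\mcE$, by \eqref{outer} with $S'=\Omega$.

For the second assertion, let $G$ be the primitive of $g$. Then $0\le G_h\le1$, $G_h=1$ on $S_{\lambda+4\eps}$, and $\eps\one_{S_{\lambda+5\eps}}\le G(a)\le2\one_S$. By \eqref{absorb}, the part of $O_a$ due to $b\notin S_{\lambda-\eps_0}$ is at most $G_h(a)\partial^2_{\bv_a}\psi^0(X_a)+T^{-10}$, and the first of these terms is contained in $D_a$. The rest of $O_a$ is bounded by \eqref{outer}. What remains of $D_a$ is nonnegative, and by \eqref{segment} its integral is at least $C^{-1}\eps\,\mcD(\tilde\psi;S_{\lambda+4\eps},I)$. The flux disappears when \eqref{balance} is integrated over labels. Integrating also in time, we obtain
\[
\sup_I\mu(S_{\lambda+5\eps})+\mcD(\tilde\psi;S_{\lambda+5\eps},I)\preceq\mu(S(t_I))+\Lambda(S,S_{\lambda-\eps_0},I)+\mcE.
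\]
Taking the supremum over $\tilde\psi$ finishes the proof.
\end{proof}

\subsection{The Iteration}

Put $\mcX(\lambda,I)=L^2\mcN(S_\lambda,I)$.

\begin{lemma}\label{Lrec}
There is an absolute $P\ge1$ such that, if $\lambda\ge0$, $0<\eps\le\eps_0$, and $\mcX:=\mcX(\lambda,I)\le\eps^P$, then
\[
\mcX(\lambda+9\eps,I)\le\eps^{-P}\Big(L^2\mu(S_\lambda(t_I))+\mcX^{3/2}+L^{-1}\mcX\,\mcX(\lambda-\eps_0,I)+T^{-9}\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $\mcN=\mcN(S_\lambda,I)>0$. For large $P$, the choice $m=\mcN$ is allowed in Lemma \ref{Lweight}. By \eqref{Lambdabounds} and $LM\le1$, we have $\Lambda(S_\lambda,\Omega,I)\le C\mcN$. The first part of that lemma thus provides a cutoff $\tilde\chi$ for $(S_{\lambda+4\eps},S_\lambda)$ with $\|R^{\tilde\chi}\|\preceq L\mcN+T^{-10}$.

Apply the second part at level $\lambda+4\eps$, with $S^*=S_\lambda$ and this cutoff. Now $\Lambda\le CL\mcN^2$, so
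\[
\mcE\preceq L\mcN^{3/2}+L^2\mcN^2+T^{-10}\le2L\mcN^{3/2}+T^{-10}.
\]
The remaining term $\Lambda(S_{\lambda+4\eps},S_{\lambda+4\eps-\eps_0},I)$ is at most $CL\mcN\,\mcN(S_{\lambda-\eps_0},I)$. Multiplying by $L^2$ gives the result.
\end{proof}

\begin{lemma}\label{Lcore}
For every $\eta\in(0,1]$ there is $\theta>0$ with the following property. Assume \eqref{H} with $T\ge1/\theta$, and let $\Sigma(t)=\{a:V_{a,1}(t)\ge1/5\}$. Suppose that either
\[
\text{\rm(a)}\quad\mcN(\Sigma,J)\le\theta L^{-2}\qquad\text{or}\qquad\text{\rm(b)}\quad\sup_J\mu(\Sigma)\le L^{-2-\eta}.
\]
Then $V_{a,1}(t)<1$ for all $a\in\Omega$ and $t\in J$.
\end{lemma}

\begin{proof}
Note that $S_{1/4}\subset\Sigma$, and that $L$ is large when $\theta$ is small. We first show that
\begin{equation}\label{start}
\mcX(0.3,J)\le\max(\theta,L^{-\eta/2}).
\end{equation}
This is immediate in case (a). In case (b), \eqref{Lambdabounds} gives $\Lambda(\Omega,\Omega,J)\le CLM^2<1$. Fix a family $(\phi^r)$ for which the corresponding sum in \eqref{Lambda} is below one. Dividing its time integral into equal parts, we split $J$ into at most $\lceil L^6\rceil$ intervals $I$ with $\Lambda(\Omega,\Omega,I)\le L^{-6}$. On each of them, apply the second part of Lemma \ref{Lweight} with $\lambda=1/4$, $\eps=\eps_0$, $S^*=\Omega$, $\chi=1$, and $m=L^{-2-\eta}$. Since $L\mcN\le C$, this gives
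\[
\mcX(1/4+5\eps_0,I)\le\eps_0^{-C}L^{-\eta}\le L^{-\eta/2}.
\]

Whenever $\lambda\ge1/4$ and $\mcX(\lambda,I)\le L^{-\eta/2}$, Lemma \ref{Lrec} at level $\lambda+\eps_0$ yields
\[
\mcX(\lambda+10\eps_0,I)\le4\eps_0^{-P}L^{-3\eta/4}.
\]
By subadditivity, we can then merge $\lceil L^{\eta/6}\rceil$ consecutive intervals and keep the bound $L^{-\eta/2}$ at the new level. After at most $37/\eta$ rounds only one interval is left. The level is then below $0.3$ by the choice of $\eps_0$, and \eqref{start} follows.

From now on $I=J$. The initial term in Lemma \ref{Lrec} vanishes, because $\Sigma(t_0)$ is empty. Put $N=5P$, $\eps_k=2^{-k}\eps_0$, $\lambda_0=0.31$, $\lambda_{k+1}=\lambda_k+9\eps_k$, and $\mcX_k=\mcX(\lambda_k,J)$. As long as $L^{-N}\le\mcX_k\le\eps_k^P$, we have $L^{-1}\le\mcX_k^{1/N}$, and Lemma \ref{Lrec} gives
\[
\mcX_{k+1}\le3\eps_0^{-P}2^{Pk}\mcX_k^{1+1/N}.
\]
By \eqref{start}, we may assume that $3\eps_0^{-P}\mcX_0^{1/N}\le2^{-PN}$. Induction then shows that $\mcX_k\le2^{-PNk}\mcX_0\le\eps_k^P$ until $\mcX_k$ drops below $L^{-N}$. As $\lambda_k<0.4$ for all $k$, we conclude that $\mcX(0.4,J)\le L^{-5P}$.

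Next take $\eps=L^{-2}$. For $\lambda\ge0.41$, Lemma \ref{Lrec} now gives
\[
\mcX(\lambda+9L^{-2},J)\le e^{-1}\mcX(\lambda,J)+T^{-8}.
\]
After $\lceil8L\rceil$ steps we reach $\mcX(0.45,J)\le3T^{-8}$. In particular, $\mu\{b:V_{b,1}\ge1/2\}\le3T^{-8}$ on $J$.

It remains to pass from mass to individual particles. We do so with a passage estimate like that of \cite{Wang}. Fix $a\in\Omega$ and let $Z=\int\operatorname{arsinh}(T^6z_{ab,1})\,d\mu_b$, so that $|Z|\le CLM\le C\theta$. Whenever $V_{a,1}\ge3/4$,
\[
\dot Z=\int\frac{v_{ab,1}\,d\mu_b}{(T^{-12}+z_{ab,1}^2)^{1/2}}\ge\frac14\int\frac{d\mu_b}{(T^{-12}+|z_{ab}|^2)^{1/2}}-CT^{-2}\ge\frac16|\dot V_a|-CT^{-1}.
\]
In the last step we used $\rho\le T^5$ for the region $|z_{ab}|\le T^{-6}$. Thus $V_{a,1}$ changes by at most $C\theta<1/4$ on any interval where it is at least $3/4$. It starts at or below $1/10$, and so it cannot reach one.
\end{proof}

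\section{Estimates of the Characteristics}\label{chars}

We return to the solution of \eqref{VP} and to the notation of Section \ref{energy}. Normalized quantities now carry a tilde.

\begin{lemma}\label{LW}
We have $\max_{a\in\Omega}|W_a(t)|\le C\sqrt{\ln t}$ for $t\ge e$.
\end{lemma}

\begin{proof}
Otherwise there are $A,T\to\infty$ such that $\max_a|W_a(t)|\le A\sqrt{\ln t}$ on $[e,T]$, with equality at $T$. Put $L=\ln T$ and $u=A\sqrt L$. After a rotation, $W_{a,1}(T)=u$ for some $a$. For $t\in[T/10,T]$ define
\[
s=-\frac T{10t}\in\Big[-1,-\frac1{10}\Big],\qquad\tilde X_a=\frac{Y_a}{10u},\qquad\tilde\mu=\frac\mu{u^2}.
\]
Then
\[
\tilde V_a=\frac{d\tilde X_a}{ds}=\frac{tW_a}{Tu},\qquad\frac{d\tilde V_a}{ds}=\frac1{100s^2}\int K(\tilde X_a-\tilde X_b)\,d\tilde\mu_b,\qquad\|\tilde\rho\|_\infty=100t^2\|\rho\|_\infty.
\]
The rough bounds of Lemma \ref{Lenergy} give $|\tilde X_a|\le T$ and $\tilde\rho\le T^5$ for large $A$ and $T$. Also $L\tilde M=M/A^2$. Hence \eqref{H} holds. By Lemma \ref{Lcool} and Chebyshev's inequality,
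\[
\tilde\mu\{\tilde V_{b,1}\ge1/5\}\le Cu^{-4}\mcK\le L^{-2-\gamma/8}.
\]
Case (b) of Lemma \ref{Lcore}, with $\eta=\gamma/8$, now contradicts $W_{a,1}(T)=u$.
\end{proof}

By this lemma, a particle with very large momentum must lie far from the origin. This will let us verify case (a) with a cutoff in position.

\begin{lemma}\label{LV}
We have $\mfW(t)\le C\sqrt{\ln t}$ for $t\ge e$.
\end{lemma}

\begin{proof}
Otherwise there are $A,T\to\infty$ such that $\mfW(t)\le A\sqrt{\ln t}$ on $[e,T]$, with equality at $T$. Again put $L=\ln T$ and $u=A\sqrt L$, and rotate so that $V_{a,1}(T)=u$ for some $a$. For large $A$, integration also gives $|Y_b(t)|\le A\sqrt{\ln t}$ on $[e,T]$ for every $b$. We first prove that
\begin{equation}\label{tail}
\mu\{b:Y_{b,1}(t)\ge0.08u\}\le Cu^{-2}\qquad\text{for }e\le t\le T.
\end{equation}
The set is empty for $\tau\le\tau_0:=10^{-4}L$, since then $|Y_b|\le u/100$.

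Define $\varphi$ on $\R$ by $\varphi''(s)=(1+s_-)^{-3}$ and $\varphi(-\infty)=\varphi'(-\infty)=0$, where $s_\pm=\max(\pm s,0)$. Then
\[
\varphi(s)\ge\frac1{2(1+s_-)},\qquad\varphi(s)\ge\frac{s_+^2}2,\qquad\varphi''(s)\le\frac{2\varphi'(s)}{1+s_-}.
\]
For $s'<s$ we have
\begin{equation}\label{quotient}
\frac{\varphi'(s)-\varphi'(s')}{s-s'}\le8\varphi(s')\varphi'(s).
\end{equation}
Indeed, if $s-s'\ge(1+s'_-)/2$, we bound the numerator by $\varphi'(s)$. Otherwise $1+s_-\ge(1+s'_-)/2$, and we bound the quotient by $\varphi''(s)$. By scaling, \eqref{quotient} also holds for $\varphi_l(s)=l^{-1}\varphi(s/l)$.

Take $l=L^{1/6}$ and $\nu=C_2/\sqrt L$, with $C_2$ to be chosen. For $\tau_0\le\tau\le L$ set
\[
\Gamma(\tau)=\int\varphi_l\Big(Y_{b,1}-\frac u{50}-\nu(\tau-\tau_0)\Big)\,d\mu_b.
\]
We compute as in \eqref{virial}, using $|Y_{bc}|\ge|Y_{bc,1}|$, \eqref{quotient}, and $\varphi_l''\le\min(l^{-3},2\varphi_l'/l)$. This gives
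\[
\Gamma''+\Gamma'\le\frac{4\mcK}{\sqrt L}+\Big(\frac{4\nu^2}l+8\Gamma-\nu\Big)\int\varphi_l'\,d\mu_b.
\]
For large $L$, the last term is nonpositive as long as $\Gamma\le\nu/16$. We have $\Gamma+|\Gamma'|\le C/u$ at $\tau_0$, and $\int_{\tau_0}^L\mcK\le C$ by Lemma \ref{Lenergy}. Two integrations therefore give $\Gamma\le C_3/\sqrt L$ during this time, with $C_3$ independent of $C_2$. With $C_2=32C_3$, the bound persists up to $\tau=L$ by continuity. For large $A$ it implies $\int(Y_{b,1}-u/25)_+^2\,d\mu_b\le C$, and \eqref{tail} follows.

Now define
\[
s=t/T\in J=[e/T,1],\qquad\tilde X_b=\frac{X_b}{uT},\qquad\tilde V_b=\frac{V_b}u,\qquad\tilde\mu=\frac\mu{u^2}.
\]
Here $\|\tilde\rho\|_\infty=T^2\|\rho\|_\infty$, $|\tilde X_b|\le s$, and $L\tilde M=M/A^2$. So \eqref{H} holds with $\kappa=1$. By Lemma \ref{LW}, $|\tilde V_b-\tilde X_b/s|\le C/A$. Hence the particles of $\Sigma=\{\tilde V_{b,1}\ge1/5\}$, and the segments joining them, lie in the convex set $\{x_1\ge0.19s,\ |x|\le s\}$.

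Let $\psi\in\mcC$. We may assume $\psi(e/T,0)=0$, so that $|\psi(s,x)|\le2s$ for $|x|\le s$. Let $\varpi$ be smooth and convex, with $\varpi=0$ on $(-\infty,0]$ and $\varpi'=1$ on $[e/(20T),\infty)$. The function
\[
\Psi(s,x)=\varpi\Big(x_1-\frac s{10}+\frac{\psi(s,x)}{100}\Big)
\]
is convex, and $|\nabla_{s,x}\Psi|\le2$. On the convex set above, $D^2\Psi=D^2\psi/100$. Its space-time gradient vanishes where $x_1\le0.08s$ and $|x|\le s$. Applying \eqref{convexid} to $\Psi$ and using \eqref{tail}, we obtain
\[
\mcD(\psi;\Sigma,J)\le100\,\mcD(\Psi;\Omega,J)\le C\sup_{s\in J}\tilde\mu\{\tilde X_{b,1}\ge0.08s\}\le Cu^{-4}.
\]
The mass of $\Sigma$ obeys the same bound, so $\mcN(\Sigma,J)\le CA^{-4}L^{-2}$. Case (a) of Lemma \ref{Lcore} contradicts $V_{a,1}(T)=u$.
\end{proof}

\section{Proof of Theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{LV} is the upper bound on $\mfW$, and its time integral is the upper bound on $\mfR$. The lower bounds follow from Lemma \ref{Lenergy}, since
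\[
M\mfR^2\ge2t^2\mcI\gtrsim t^2\ln t,\qquad M\mfW^2\ge\int|V_a|^2\ge\mcI-2\mcK\gtrsim\ln t.
\]
For the potential, we have
\[
\mcU(t,X_a)+M\ln t=-\int\ln|Y_{ab}|\,d\mu_b.
\]
As $|Y_{ab}|\le C\sqrt\tau$, the region $|Y_{ab}|\ge1$ contributes $O(\ln\tau)$. The rest equals $\int_0^\infty m(k)\,dk$, where $m(k)=\mu\{b:|Y_{ab}|\le e^{-k}\}$. The bound on $\mcP_r$ in Lemma \ref{Lcool} gives $m(k)\le Ck^{-1/2}$, while $\|\rho\|_\infty\le C\tau$ gives $m(k)\le Ce^{3\tau-2k}$. Splitting the integral at $k=2\tau$ bounds it by $C\sqrt\tau$, uniformly in $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We have $\|\rho\|_\infty\ge M/(\pi\mfR^2)$, and $|E(t,x)|\ge M/(C|x|)$ for $|x|\ge2\mfR$. As in \cite{BMP}, the lower bounds therefore follow from the upper bound on $\mfR$. Integrating in time gives the lower bound for $\int_0^t\|E\|_p^{p/(p-2)}ds$.

For the matching upper bound we use the following case of Wolff's inequality \cite{HW}, valid for every nonnegative density on $\R^2$:
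\[
\big\||\cdot|^{-1}*\rho\big\|_3^3\le C\int_{\R^2}\int_0^\infty\Big(\int_{|y-x|\le r}\rho(y)\,dy\Big)^2\frac{dr}{r^2}\,\rho(x)\,dx.
\]
The right side is at most $C\mcT/t$. Summing the estimates of Lemma \ref{Lenergy} over dyadic intervals in $\tau$, we get
\[
\int_e^t\|E(s)\|_3^3\,ds\le C\int_1^{\ln t}\mcT\,d\tau\le C\sqrt{\ln t}.
\]
The weak Young inequality gives $\|E\|_{L^{2,\infty}}\le CM$. By interpolation, $\|E\|_p^{p/(p-2)}\le C_p\|E\|_3^3$ for $2<p\le3$, which proves the integrated estimate.

Finally, take $R=\tau^2$ in \eqref{Einterp}. By Lemmas \ref{Lcool} and \ref{LV}, $\|E\|_\infty+\|\rho\|_2\lesssim\tau^{-\gamma/16}\sqrt{\ln\tau}$. The last assertion follows with $\gamma_0=\gamma/17$.
\end{proof}

\end{document}
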